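\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\bx{\mathbf{x}}
\newcommand\bq{\mathbf{q}}
\newcommand\bj{\mathbf{j}}

\begin{document}
\title[Bernstein-Walsh inequalities by counting frequencies]
{Bernstein-Walsh inequalities over exponential curves by counting frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the image of the closed unit disk under the map
$z\mapsto(e^z,e^{x_1z},\dots,e^{x_dz})$, and let $E_n(\bx)$ be the largest
modulus attained on the unit polydisk by a polynomial of degree at most $n$
that is bounded by $1$ on $K$. Kadyrov and Lawrence proved that
$$\log E_n(\bx)=\frac{n^{d+1}}{(d-1)!(d+1)}\log n+O(n^{d+1})$$
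for every Diophantine $\bx\in[-1,1]^d$. We give a short, self-contained proof.
The product estimate that takes up most of their argument is reduced to the
fact that an interval of length $2t$ contains at most $2t+1$ integers. The
upper bound uses no complex analysis, and needs the polynomial to be bounded
only at finitely many explicit points of $K$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and $\bx=(x_1,\dots,x_d)\in\R^d$. Our standing assumption is that
$1,x_1,\dots,x_d$ are linearly independent over $\Z$. Put
$$K=\{(e^z,e^{x_1z},\dots,e^{x_dz}):|z|\le1\},$$
and write $\Delta^{d+1}$ for the closed unit polydisk in $\C^{d+1}$. For
$n\ge1$, let $\mathcal P_n$ be the space of polynomials in $\C[z_0,\dots,z_d]$
of total degree at most $n$. With $\|P\|_D=\sup_D|P|$, we are interested in
$$E_n(\bx)=\sup\{\|P\|_{\Delta^{d+1}}:P\in\mathcal P_n,\ \|P\|_K\le1\},
\qquad e_n(\bx)=\log E_n(\bx).$$
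By the classical Bernstein-Walsh inequality for the polydisk, a bound for
$E_n(\bx)$ controls every $P\in\mathcal P_n$ on all of $\C^{d+1}$ in terms of
$\|P\|_K$.

Write $\|\cdot\|$ for the maximum norm on $\R^d$ and $\langle t\rangle$ for the
distance between a real number $t$ and $\Z$. The vector $\bx$ is called
\emph{Diophantine} if, for some $\epsilon>0$ and $\mu\ge d$,
\begin{equation}\label{eqn:dio}
\langle\bq\cdot\bx\rangle>\epsilon\|\bq\|^{-\mu}
\quad\text{for all }\bq\in\Z^d\setminus\{\mathbf 0\}.
\end{equation}
This condition implies the standing assumption. Coman and Poletsky \cite{CP10}
showed that $e_n(x)=\frac12n^2\log n+O(n^2)$ when $d=1$ and $x$ is Diophantine.
Kadyrov and Lawrence \cite[Theorems 1.1 and 1.2]{KL16} extended this to all $d$
in the following two theorems, the second of which is their main result.

\begin{thm}\label{thm:lower}
Let $\bx\in\R^d$ satisfy the standing assumption. Then, for all $n\ge1$,
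$$e_n(\bx)\ge\frac{n^{d+1}}{(d-1)!(d+1)}\log n-Cn^{d+1},
\qquad C=C(\bx,d).$$
\end{thm}

\begin{thm}\label{thm:main}
Let $\bx\in[-1,1]^d$ be Diophantine. Then, for all $n\ge1$,
$$e_n(\bx)\le\frac{n^{d+1}}{(d-1)!(d+1)}\log n+Cn^{d+1},
\qquad C=C(\bx,d).$$
Consequently, almost every $\bx\in[-1,1]^d$ satisfies such a bound.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.
Along the curve a polynomial becomes an exponential sum. As in
\cite{CP10,KL16}, we bound each coefficient of this sum by annihilating all the
other terms. The difficulty is then to bound from below the product of the
distances from one frequency to the others.

In \cite{CP10,KL16}, and in the variant \cite{KS18} for a non-real exponent,
the frequencies are split into arithmetic progressions and the product over
each progression is estimated by Stirling's formula. The progressions have
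different lengths, so the resulting bounds must be summed with the correct
leading constant. In \cite{KL16} this takes four lemmas: the estimate for one
progression, a count of the progressions of each length, an integral estimate
proved by repeated integration by parts, and a comparison of a sum with that
integral.

We need none of these. We compare every factor of the product with the same
number $2n$, and use the progressions only for a crude count of the frequencies
in an interval. This count shows at once that the comparison changes the
logarithm of the product by $O(n^{d+1})$. The leading constant is then read off
from $\dim\mathcal P_n$, exactly as in the lower estimate. We also replace the
differential operators and Cauchy estimates of \cite{CP10,KL16} by a linear
combination of point values.

The tools are classical. Writing a sum of logarithms as the integral of a
counting function is familiar from Jensen's formula. The estimate by point
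values is Gautschi's bound for the inverse of a Vandermonde matrix \cite{Ga62},
and we reprove it. The separate results of \cite{CP10,KL16} on non-Diophantine
exponents are not treated here.

The last assertion of Theorem~\ref{thm:main} rests on the standard fact that
almost every vector is Diophantine. To check this, let $\bq\ne\mathbf 0$ and
$\eta>0$. Integrating first in a variable $x_i$ with $q_i\ne0$, we see that
$\{\bx\in[-1,1]^d:\langle\bq\cdot\bx\rangle\le\eta\}$ has measure at most
$2^{d+1}\eta$. Hence \eqref{eqn:dio} with $\mu=d+1$ fails on a subset of
$[-1,1]^d$ of measure at most
$2^{d+1}\epsilon\sum_{\bq\ne\mathbf 0}\|\bq\|^{-d-1}$. The series converges,
and $\epsilon>0$ is arbitrary.

Theorem~\ref{thm:main} is proved in \S~\ref{sec:upper}. To make the two-sided
estimate self-contained, we give the known short proof of
Theorem~\ref{thm:lower} in \S~\ref{sec:lower}.

\section{Upper estimate}\label{sec:upper}

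We begin with notation used for both estimates. Fix $n\ge1$ and put
$$N=\dim\mathcal P_n-1=\binom{n+d+1}{d+1}-1=\frac{n^{d+1}}{(d+1)!}+O(n^d).$$
Then $N\ge\binom{n+2}{2}-1\ge2n$. Since $\log(N/n)=d\log n+O(1)$, we have
\begin{equation}\label{eqn:N}
N\log\frac Nn=\frac{n^{d+1}}{(d-1)!(d+1)}\log n+O(n^{d+1}).
\end{equation}
Let $\Lambda$ be the set of \emph{frequencies} $j_0+\bj\cdot\bx$, where
$\bj=(j_1,\dots,j_d)$ and $j_0,\dots,j_d$ are nonnegative integers with sum at
most $n$. By the standing assumption these $N+1$ numbers are distinct. We may
therefore index the coefficients of $P\in\mathcal P_n$ by $\Lambda$, so that
\begin{equation}\label{eqn:f}
f(z):=P(e^z,e^{x_1z},\dots,e^{x_dz})=\sum_{\nu\in\Lambda}c_\nu e^{\nu z}.
\end{equation}

For the rest of this section let $\bx\in[-1,1]^d$, and set
$$\delta=\min\{\langle\bq\cdot\bx\rangle:\bq\in\Z^d,\ 0<\|\bq\|\le n\}
\in(0,\tfrac12].$$
We have $\Lambda\subset[-n,n]$. The difference of two distinct frequencies is
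either a nonzero integer, or congruent modulo $1$ to some $\bq\cdot\bx$ with
$0<\|\bq\|\le n$. Thus
\begin{equation}\label{eqn:gap}
\delta\le|\lambda-\nu|\le2n\quad\text{for distinct }\lambda,\nu\in\Lambda.
\end{equation}
Below, $\nu\ne\lambda$ ranges over the $N$ elements of
$\Lambda\setminus\{\lambda\}$.

\begin{prop}\label{prop:count}
For every $\lambda\in\Lambda$,
$$\sum_{\nu\ne\lambda}\log\frac{2n}{|\lambda-\nu|}
\le(n+1)^d\Big(4n+\log\frac{2n}{\delta}\Big).$$
\end{prop}

\begin{proof}
Let $m(t)$ be the number of $\nu\ne\lambda$ in $[\lambda-t,\lambda+t]$.
Frequencies with the same $\bj$ differ by integers, and there are at most
$(n+1)^d$ choices of $\bj$. Hence $m(t)\le(n+1)^d(2t+1)$. By \eqref{eqn:gap},
the sum in question equals
\[
\sum_{\nu\ne\lambda}\int_{|\lambda-\nu|}^{2n}\frac{dt}{t}
=\int_\delta^{2n}\frac{m(t)}{t}\,dt
\le(n+1)^d\int_\delta^{2n}\Big(2+\frac1t\Big)\,dt,
\]
and the last integral is at most $4n+\log(2n/\delta)$.
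\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P\in\mathcal P_n$ satisfy $\|P\|_K\le1$, and let $f$ be as in
\eqref{eqn:f}. Given $\lambda\in\Lambda$, put
$$R(w)=\prod_{\nu\ne\lambda}\big(w-e^{i\nu/N}\big)=\sum_{k=0}^Na_kw^k.$$
Then
$$\sum_{k=0}^Na_kf(ik/N)=\sum_{\nu\in\Lambda}c_\nu R(e^{i\nu/N})
=c_\lambda R(e^{i\lambda/N}).$$
The roots of $R$ have modulus $1$, so $\sum_k|a_k|\le2^N$. As $|f(ik/N)|\le1$
for $0\le k\le N$, we obtain $|c_\lambda R(e^{i\lambda/N})|\le2^N$. Moreover,
$|\lambda-\nu|\le2n\le N$ gives
$$\big|e^{i\lambda/N}-e^{i\nu/N}\big|=2\sin\frac{|\lambda-\nu|}{2N}
\ge\frac{|\lambda-\nu|}{2N}.$$
It follows that
$$|c_\lambda|\le\prod_{\nu\ne\lambda}\frac{4N}{|\lambda-\nu|}
=\Big(\frac{2N}{n}\Big)^N\prod_{\nu\ne\lambda}\frac{2n}{|\lambda-\nu|}.$$
Now $\|P\|_{\Delta^{d+1}}\le\sum_\lambda|c_\lambda|$, and this sum has
$N+1\le2^N$ terms. So Proposition~\ref{prop:count} yields
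\begin{equation}\label{eqn:explicit}
e_n(\bx)\le N\log\frac{4N}{n}+(n+1)^d\Big(4n+\log\frac{2n}{\delta}\Big).
\end{equation}
By \eqref{eqn:dio} we have $\delta\ge\epsilon n^{-\mu}$, so the right side is
$N\log(N/n)+O(n^{d+1})$. The theorem follows from \eqref{eqn:N}.
\end{proof}

The proof gives a little more than was stated. The bound \eqref{eqn:explicit}
does not use \eqref{eqn:dio}, so the conclusion of Theorem~\ref{thm:main} holds
whenever $\log(1/\delta)=O(n)$. Also, the hypothesis $|P|\le1$ was used only at
the $N+1$ points of $K$ with parameter $z=ik/N$, $0\le k\le N$. No set with
fewer points would do, since any $N$ points are zeros of some nonzero
$P\in\mathcal P_n$.

\section{Lower estimate}\label{sec:lower}

The argument of this section is due to Coman and Poletsky
\cite[Proposition~1.3]{CP03}, and is also the one used in \cite{KL16}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
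With $f$ as in \eqref{eqn:f}, the conditions $f^{(k)}(0)=0$ for $0\le k<N$ are
$N$ homogeneous linear equations in the $N+1$ coefficients of $P$. Choose a
solution with $\max_\nu|c_\nu|=1$. Cauchy's inequalities give
$\|P\|_{\Delta^{d+1}}\ge1$. Also $\|P\|_K>0$, because exponentials with
distinct frequencies are linearly independent.

Put $b=\max\{1,\|\bx\|\}$, so that $\Lambda\subset[-bn,bn]$, and let
$r=N/n>1$. The maximum principle for the entire function $f(z)/z^N$ shows that
$$\|P\|_K=\max_{|z|\le1}|f(z)|\le r^{-N}\max_{|z|=r}|f(z)|
\le r^{-N}(N+1)e^{bN}.$$
Therefore
$$e_n(\bx)\ge\log\frac{\|P\|_{\Delta^{d+1}}}{\|P\|_K}
\ge N\log\frac Nn-bN-\log(N+1),$$
and \eqref{eqn:N} completes the proof.
\end{proof}

\end{document}
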